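# Exact range of the top quark Chromoelectric and Chromomagnetic Dipole Moments in Two Higgs Doublet Models with CP violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all values that the one-loop chromomagnetic (CMDM) and chromoelectric (CEDM) dipole moments of the top quark can take in the general THDM with CP violation. At fixed masses and top Yukawa coupling, the mixing angles sweep out exactly a filled ellipse. Only the smallest and largest neutral masses enter, even with any number of extra doublets and singlets. For the benchmarks of Gaitán et al., and for all mixing angles, we find $0.5\times10^{-3}<\Delta\tilde\kappa<2.8\times10^{-3}$ and $|\Delta\tilde d|<6.6\times10^{-4}$. We also prove a convexity relation between the CEDM loop function and the two-loop Weinberg function. It gives an optimal bound on the CEDM in terms of the three-gluon coefficient and the couplings of the 125 GeV Higgs boson, free of unknown Yukawa couplings and mixing angles.

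## I. INTRODUCTION

The Higgs boson found at the LHC [1] may belong to a larger scalar sector that violates CP. The top quark couples to such a sector more strongly than any other fermion, so its dipole couplings are a natural place to look for it. We normalize the CMDM $\Delta\tilde\kappa$ and the CEDM $\Delta\tilde d$ by

$$
\mathcal L=-\frac{g_s}{2m_t}\,\bar t\,\sigma^{\mu\nu}G^a_{\mu\nu}T^a\left(\Delta\tilde\kappa+i\gamma_5\Delta\tilde d\right)t, \tag{1}
$$

with $D_\mu=\partial_\mu+ig_sG^a_\mu T^a$.

CMS finds $|\Delta\tilde d|<0.03$ at 95% C.L. [2]. A pointlike CEDM also induces the Weinberg three-gluon operator, and through it a neutron electric dipole moment (EDM). In this way Kamenik, Papucci and Weiler obtained $|\Delta\tilde d|<1.9\times10^{-3}$ [3]. Ref. [4] is a recent effective theory analysis.

The one-loop top dipole moments in two Higgs doublet models (THDM) have been calculated several times [5–7]. Gaitán, Garcés, Martinez and Montes de Oca [8] sampled nine regions of the CP-violating model and reported $-0.03<\Delta\tilde\kappa<-0.005$ and $|\Delta\tilde d|<0.005$. Bisal [9] added two-loop Barr–Zee terms to the CMDM for CP-conserving benchmarks and found totals of order $+10^{-3}$. Two-loop terms of the CEDM were studied in Ref. [10], and the hadronic EDMs of the unconstrained THDM in Ref. [11].

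On the analytic side, the coupling sum rules [12], the cancellations they imply [13] and Weinberg's unitarity bounds on CP-odd couplings [14] are known. The two-loop three-gluon coefficient is known [15], and it has been compared with the effective theory for hierarchical masses [16]. An ellipse of dipole moments, of a different origin, appears for the muon in Ref. [17].

In this work we replace parameter scans by exact statements. Section II fixes the model. Section III gives the joint range of the two moments (Theorem 1) and the range of the CEDM at given Higgs couplings (Theorem 2). Section IV relates the CEDM to the Weinberg operator for all masses (Theorem 3) and derives the coupling-independent bound (Theorem 4). To our knowledge Theorems 1, 3 and 4 are new. Theorem 2 is a refinement of the argument of Ref. [14].

## II. THE GENERAL THDM WITH CP VIOLATION

We use the Higgs basis, in which

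$$
\Phi_1=\begin{pmatrix}G^+\\ (v+\phi_1+iG^0)/\sqrt2\end{pmatrix},\qquad
\Phi_2=\begin{pmatrix}H^+\\ (\phi_2-i\phi_3)/\sqrt2\end{pmatrix}.
$$

The neutral mass eigenstates are $h_i=\sum_jR_{ij}\phi_j$, with $R$ orthogonal and $m_1\le m_2\le m_3$.

Every spectrum and every $R$ come from a stable potential. To see this, put $X_1=|\Phi_1|^2-v^2/2$ and $X_2+iX_3=2\Phi_2^\dagger\Phi_1$, and take

$$
V=\frac{1}{2v^2}\sum_i m_i^2\Big(\sum_jR_{ij}X_j\Big)^2+\frac{2m_+^2}{v^2}\left(|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2\right)+\lambda|\Phi_2|^4,\qquad\lambda>0 .
$$

This is nonnegative and vanishes at the vacuum. Since $X_j=v\phi_j+\dots$, it has the required mixing and masses, with $m_+$ the charged Higgs mass.

The top Yukawa Lagrangian is

$$
-\mathcal L_Y=\frac{\sqrt2m_t}{v}\,\bar Q_L\left(\tilde\Phi_1+\zeta\tilde\Phi_2\right)t_R+\text{h.c.},
$$

where the phase of $\Phi_2$ is chosen to make $\zeta\ge0$. The neutral couplings are $-(m_t/v)\,h_i\,\bar t(a_i+i\gamma_5b_i)t$, with

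$$
a_i+ib_i=R_{i1}+\zeta(R_{i2}+iR_{i3}). \tag{2}
$$

Orthogonality of $R$ gives the sum rules

$$
\sum_ia_i^2=1+\zeta^2,\qquad\sum_ib_i^2=\zeta^2,\qquad\sum_ia_ib_i=0. \tag{3}
$$

Conversely, any vectors $a,b$ obeying (3) arise from some $R$, because any orthonormal pair can be rotated into any other.

With further doublets and neutral singlets, let $\Phi_2$ be the combination of vevless doublets that couples to the top. Equations (2) and (3) then hold for $N\ge3$ neutral scalars, $m_1\le\dots\le m_N$, with $R\in O(N)$. We keep $N$ general unless stated otherwise.

As in Ref. [8], we retain only the top Yukawa couplings and neglect the other quark masses. The couplings used there, with $Y_{tt}=m_t/v$, add up to $R_{i1}+(R_{i2}\pm iR_{i3})(1-\cos\beta)/\sin\beta$. They therefore correspond to $\zeta=\tan(\beta/2)$.

## III. CMDM AND CEDM FOR ARBITRARY SCALAR MIXING

The gauge and Goldstone boson loops are those of the Standard Model (SM). From now on $\Delta\tilde\kappa$ and $\Delta\tilde d$ denote the contribution of the physical scalars, including $h_1$. The one-loop result is standard [5–7,9]. We rederive it because it differs from the expressions printed in Ref. [8].

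Consider a scalar of mass $m_t\sqrt r$ and an internal quark of mass $\epsilon m_t$, with vertex $(m_t/v)Y$, where $Y=y_RP_R+y_LP_L$. Let $p,p'$ be the top momenta and $q=p'-p$. Give the two quark lines Feynman parameters $u,w$, and put $x=u+w$. Apart from terms proportional to $\gamma^\mu$, the numerator is

$$
\bar Y(\gamma\cdot A'+\epsilon m_t)\gamma^\mu(\gamma\cdot A+\epsilon m_t)Y,\qquad A'=(1-u)p'-wp,\quad A=(1-w)p-up'.
$$

We apply the Gordon identities and drop terms odd under $u\leftrightarrow w$. The coefficient of $i\sigma^{\mu\nu}q_\nu$ is then

$$
m_t\,x\left[\epsilon\,\bar YY+\tfrac12(1-x)(|y_L|^2+|y_R|^2)\right].
$$

The loop integration gives, at $q^2=0$,

$$
\Delta\tilde\kappa+i\Delta\tilde d=K\int_0^1dx\,x^2\,\frac{\epsilon\,y_L^*y_R+\frac12(1-x)(|y_L|^2+|y_R|^2)}{(1-x)(r-x)+\epsilon^2x},\qquad K=\frac{m_t^2}{16\pi^2v^2}. \tag{4}
$$

Quarks other than the top enter the CEDM only with a factor $\epsilon$. Our results for $\Delta\tilde d$ thus hold for arbitrary Yukawa matrices, up to terms proportional to light quark masses.

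For $h_i$ we have $\epsilon=1$ and $y_R=y_L^*=a_i+ib_i$. For $H^\pm$ we have $\epsilon=0$, $y_L=0$ and $|y_R|=\sqrt2\zeta$. Define

$$
g(r)=\int_0^1\frac{x^2\,dx}{x^2+r(1-x)},\qquad f(r)=\int_0^1\frac{x^2(1-x)\,dx}{x^2+r(1-x)},\qquad S=g+f,\qquad P=g-f .
$$

All four functions are positive and strictly decreasing, and they vanish as $r\to\infty$. Write $r_i=m_i^2/m_t^2$, $g_i=g(r_i)$, and so on. For $m_+>m_t$,

$$
\Delta\tilde\kappa=K\sum_i\left(a_i^2S_i-b_i^2P_i\right)+K\zeta^2f_+,\qquad\Delta\tilde d=2K\sum_ia_ib_i\,g_i . \tag{5}
$$

The closed forms are

$$
g=1-\frac r2\ln r+(r-2)B,\qquad P=\frac12+r-\frac{r(r-1)}2\ln r+r(r-3)B,
$$

$$
f_+=r_+^2\ln\frac{r_+}{r_+-1}-r_+-\frac12 ,
$$

where $B=\sqrt{r/(4-r)}\,\arccos(\sqrt r/2)$, continued analytically to $r\ge4$. With several charged scalars, $f_+$ becomes a weighted average that does not involve $R$.

In this notation the integrals of Ref. [8] have the form $-4K(a^2S+b^2P)$ for the CMDM and $\pm8Kabf$ for the CEDM. Apart from the normalization, the chirality-flipping and chirality-preserving terms are interchanged. This reverses the relative sign of the pseudoscalar term and puts $f$ in place of $g$. The charged Higgs loop, dropped there, is not suppressed by $m_b$.

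For any function $F$ of the mass, let $\bar F=(F_1+F_N)/2$ and $\delta F=(F_1-F_N)/2$.

**Theorem 1.** *Fix the masses and $\zeta$, with $m_1<m_N$ and $\zeta>0$. As $R$ varies, $(\Delta\tilde\kappa,\Delta\tilde d)$ takes exactly the values in the filled ellipse*

$$
\frac{(\Delta\tilde\kappa-\kappa_0)^2}{L_\kappa^2}+\frac{\Delta\tilde d^{\,2}}{L_d^2}\le1, \tag{6}
$$

*where*

$$
\kappa_0=K\left[(1+\zeta^2)\bar S-\zeta^2\bar P+\zeta^2f_+\right],
$$

$$
L_\kappa=K\left[(1+\zeta^2)\,\delta S+\zeta^2\,\delta P\right],\qquad L_d=2K\zeta\sqrt{1+\zeta^2}\;\delta g .
$$

*Proof.* Let $\hat a,\hat b$ be the orthonormal vectors along $a,b$, and put $t_i=(g_i-\bar g)/\delta g\in[-1,1]$. Then

$$
\eta\equiv\frac{\Delta\tilde d}{L_d}=\sum_it_i\hat a_i\hat b_i,\qquad\Delta\tilde\kappa-\kappa_0=K(Z_1+\zeta^2Z_2),
$$

with

$$
Z_1=\sum_i(S_i-\bar S)\hat a_i^2,\qquad Z_2=Z_1-\sum_i(P_i-\bar P)\hat b_i^2 .
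$$

Since $\delta S+\delta P=2\delta g$, inequality (6) follows once we show

$$
|Z_1|\le\delta S\sqrt{1-\eta^2},\qquad|Z_2|\le2\,\delta g\sqrt{1-\eta^2}. \tag{7}
$$

*(i) Bound on $Z_1$.* Both $S-g=f$ and $2g-S=P$ are decreasing. Hence the drop of $S$ over any mass interval lies between one and two times the drop of $g$. Put $s_i=(S_i-\bar S)/\delta S$ and $\nu=(1+t_i)/2$. Then

$$
\frac{1+s_i}2=\frac{S_i-S_N}{(S_i-S_N)+(S_1-S_i)}\ge\frac{\nu}{\nu+2(1-\nu)}\ge\nu^2 .
$$

In the same way $(1-s_i)/2\ge(1-\nu)^2$. Together these give $|s_i-t_i|\le(1-t_i^2)/2$.

Let $\mu=\sum_it_i\hat a_i^2$. The vector with entries $t_i\hat a_i$ has components $\mu$ and $\eta$ along $\hat a$ and $\hat b$, so

$$
\mu^2+\eta^2\le\sum_it_i^2\hat a_i^2\le1 .
$$

With $e=\sqrt{1-\eta^2}$ we have $|\mu|\le e\le1$, and therefore

$$
\frac{|Z_1|}{\delta S}\le|\mu|+\frac{e^2-\mu^2}{2}=|\mu|+(e-|\mu|)\frac{e+|\mu|}2\le e .
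$$

*(ii) Bound on $Z_2$.* Put $n_i=\hat a_i+i\hat b_i$, so that $\sum n_i^2=0$ and $\sum|n_i|^2=2$. Then

$$
Z_2+2i\,\delta g\,\eta=\sum_i\left[g_in_i^2+(f_i-\bar f)|n_i|^2\right].
$$

Fix an angle $\theta$ and put $c=\cos\theta$. Because $\sum n_i^2=0$, we may subtract $\bar g+c\,\delta f$ from every $g_i$. Hence

$$
\mathrm{Re}\left[e^{-i\theta}(Z_2+2i\,\delta g\,\eta)\right]\le\sum_i\left[\,|g_i-\bar g-c\,\delta f|+c(f_i-\bar f)\right]|n_i|^2 .
$$

The bracket on the right is the larger of

$$
(g_i+cf_i)-\bar g-cf_1\qquad\text{and}\qquad\bar g-cf_N-(g_i-cf_i).
$$

The functions $g\pm cf$ are convex combinations of $S$ and $P$, so they decrease. The first expression is therefore largest at $i=1$ and the second at $i=N$, and both maxima equal $\delta g$. The right side is thus at most $2\delta g$ for every $\theta$. This gives $Z_2^2+4(\delta g)^2\eta^2\le4(\delta g)^2$, which completes (7).

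*(iii) Every point is attained.* Take $\hat a=(\cos\varphi,\sin\varphi)$ and $\hat b=(\sin\varphi,-\cos\varphi)$ on the states $h_1,h_N$. Then

$$
\Delta\tilde\kappa=\kappa_0+L_\kappa\cos2\varphi,\qquad\Delta\tilde d=L_d\sin2\varphi,
$$

which is the boundary. Now allow components on one further state. Orthonormal pairs in three dimensions form $SO(3)$, where the loop $0\le\varphi\le4\pi$ is contractible. Its image winds four times around each interior point of the ellipse. The image of the contraction must therefore pass through that point. ∎

For two states the elliptical curve is elementary. The content of the theorem is that intermediate states never lead outside it, whatever their number and masses.

The proof uses only the monotonicity of $f$ and $P$. At nonzero momentum transfer, the $x^2$ in their denominators is multiplied by $1-y(1-y)q^2/m_t^2$, and one averages over $y=u/x\in[0,1]$. Monotonicity survives for all $q^2<4m_t^2$, so the theorem also holds for the neutral-scalar form factors in that whole range.

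From here on $h_1$ is the 125 GeV boson. Its couplings $a_1,b_1$ are measured in $t\bar th$ production.

**Theorem 2.** *At fixed masses, $\zeta$, $a_1$ and $b_1$, the CEDM takes exactly the values satisfying*

$$
\left|\Delta\tilde d-Ka_1b_1(2g_1-g_2-g_N)\right|\le K(g_2-g_N)\sqrt{(1+\zeta^2-a_1^2)(\zeta^2-b_1^2)} . \tag{8}
$$

*Proof.* Let $a',b'$ consist of the components $i\ge2$. By (3), $a'\cdot b'=-a_1b_1$, and the square root in (8) equals $|a'||b'|$. The left side is

$$
2K\Big|\sum_{i\ge2}a_ib_i\Big(g_i-\frac{g_2+g_N}2\Big)\Big| ,
$$

so the Cauchy–Schwarz inequality gives the bound.

To attain every value, place $a'$ and $b'$ in the plane of $h_2,h_N$ at polar angles $\varphi$ and $\varphi+\psi$, with $\psi$ fixed by $a'\cdot b'$. Then $a_2b_2-a_Nb_N=|a'||b'|\cos(2\varphi+\psi)$, and $\varphi$ is free. ∎

For numerical values we use $m_t=172.5$ GeV and $v=246.22$ GeV, so that $K=3.108\times10^{-3}$. Table I lists the loop functions. The SM Higgs contribution, which should be subtracted to obtain the deviation from the SM, is $KS_1=1.94\times10^{-3}$. Letting $m_N\to\infty$ in Theorem 1 gives, for every spectrum,

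$$
|\Delta\tilde d|\le Kg_1\,\zeta\sqrt{1+\zeta^2}=1.50\times10^{-3}\,\zeta\sqrt{1+\zeta^2}. \tag{9}
$$

**Table I.** Loop functions from the closed forms above.

| Mass (GeV) | $g$ | $S$ | $P$ | $f_+$ |
|---|---|---|---|---|
| 125 | 0.4811 | 0.6236 | 0.3385 | – |
| 300 | 0.2581 | 0.3126 | 0.2035 | 0.1476 |
| 350 | 0.2244 | 0.2687 | 0.1801 | 0.0993 |
| 500 | 0.1568 | 0.1831 | 0.1305 | 0.0436 |

Table II applies Theorem 1 to the masses and couplings of the nine regions of Ref. [8], with the three mixing angles left completely free. The entries are smaller than those of Ref. [8] because of the corrected expressions (5).

**Table II.** Exact ranges for $m_2=m_3=m_+=M$ and $\zeta=\tan(\beta/2)$.

| Regions | $M$ (GeV) | $\tan\beta$ | $\zeta$ | $10^3\,\Delta\tilde\kappa$ | $10^4\,L_d$ |
|---|---|---|---|---|---|
| $R_1,R_2$ | 300 | 1 | 0.414 | [1.04, 2.24] | 3.1 |
| $R_3$ | 500 | 1 | 0.414 | [0.51, 2.22] | 4.5 |
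| $R_4,R_5$ | 350 | 1.5 | 0.535 | [0.86, 2.42] | 4.8 |
| $R_6,R_7$ | 350 | 2 | 0.618 | [0.87, 2.58] | 5.8 |
| $R_8,R_9$ | 350 | 2.5 | 0.677 | [0.88, 2.71] | 6.5 |

## IV. CEDM AND THE WEINBERG OPERATOR

A pointlike CEDM shifts the coefficient of the three-gluon operator by $w=g_s^3\Delta\tilde d/(32\pi^2m_t^2)$ [3,18]. The neutron limit of Ref. [3] comes entirely from this shift. It is therefore a limit on

$$
d_W\equiv32\pi^2m_t^2\,w/g_s^3 .
$$

In the THDM the CEDM is not pointlike, and $w$ must be taken from the two-loop top diagram with neutral scalar exchange. With the same sign convention, the known result [13,15] reads

$$
d_W=2K\sum_ia_ib_i\,W(r_i),\qquad W(r)=\int_0^1\!dx\int_0^1\!du\,\frac{u^3x^3(1-x)}{[x(1-ux)+r(1-u)(1-x)]^2}. \tag{10}
$$

Here $W$ is four times the usual Weinberg function $h$.

**Theorem 3.** *The ratio $\chi(r)=g'(r)/W'(r)$ is strictly decreasing on $r>0$ and tends to $1$ as $r\to\infty$. Equivalently, $g$ is a strictly convex function of $W$, with slope $1$ at $g=W=0$.*

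*Proof.* We first write both functions as integrals against the same kernel. Throughout, $p=\sqrt{t/(t+4)}$.

In $g$, put $t=x^2/(1-x)$, so that $x=2p/(1+p)$. Then $g=\int d\eta_g/(t+r)$, where

$$
\eta_g=2\,\mathrm{artanh}\,p-\frac{2p(1+2p)}{(1+p)^2},\qquad\frac{d\eta_g}{dp}=\frac{8p^2}{(1-p)(1+p)^3}.
$$

In $W$, put $\tau=ux/(1-ux)$ and $y=(1-u)/(1-ux)$. The integrand becomes $(1-y)\tau^3(1+\tau)^{-3}[\tau+ry(1-y)]^{-2}$. Symmetrizing in $y\leftrightarrow1-y$ gives

$$
W(r)=\frac12\int_0^1dy\int_0^\infty\frac{\tau^3\,d\tau}{(1+\tau)^3\,[\tau+ry(1-y)]^2}. \tag{11}
$$

Now set $\tau=ty(1-y)$ and $y=(1+\xi)/2$. Then $W=\int\eta_W\,dt/(t+r)^2=\int d\eta_W/(t+r)$, where

$$
\eta_W=2p^6\int_0^1\frac{(1-\xi^2)^2\,d\xi}{(1-p^2\xi^2)^3}=\frac p4\left[(3+2p^2+3p^4)\,\mathrm{artanh}\,p-3p(1+p^2)\right]. \tag{12}
$$

Both $\eta_g$ and $\eta_W$ vanish at $p=0$. Both behave as $2\,\mathrm{artanh}\,p-3/2+o(1)$ when $p\to1$. Hence

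$$
\lim_{p\to1}(\eta_W-\eta_g)=0. \tag{13}
$$

Differentiating the integral in (12) gives

$$
\frac{d\eta_W}{dp}=12p^5\int_0^1\frac{(1-\xi^2)^2\,d\xi}{(1-p^2\xi^2)^4}.
$$

After the substitution $\xi=s/\sqrt{1-p^2(1-s^2)}$, the ratio of the two densities is

$$
\rho(p)\equiv\frac{d\eta_W}{d\eta_g}=\frac32\,p^3(1+p)^2\int_0^1(1-s^2)^2\sqrt{1-p^2(1-s^2)}\;ds . \tag{14}
$$

The last integral is positive and concave in $p$, so $\ln\rho$ is strictly concave. Moreover $\rho(0)=0$ and $\rho(1)=1$. For $0<\lambda\le1$, the set where $\rho\ge\lambda$ is therefore an interval $[p_0,1]$. We have $p_0<1$: for $\lambda<1$ this follows from continuity, and for $\lambda=1$ from (13). Thus $\rho-\lambda$ changes sign exactly once, from negative to positive, at a point $t_0$.

We finish with a sign-change argument familiar from total positivity [19]. Define

$$
F_\lambda(r)=\int\left(\frac{t_0+r}{t+r}\right)^2(\rho-\lambda)\,d\eta_g=(t_0+r)^2\,|g'(r)|\left(\frac1{\chi(r)}-\lambda\right).
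$$

Its derivative is

$$
F_\lambda'(r)=2(t_0+r)\int\frac{(t-t_0)(\rho-\lambda)}{(t+r)^3}\,d\eta_g>0 .
$$

Take $\lambda=1$. By (13) and the single sign change, the measure $(\rho-1)d\eta_g$ has finite total variation and total mass zero. Dominated convergence gives $F_1\to0$ as $r\to\infty$. Since $F_1$ increases, it is negative, so $\chi>1$ everywhere. Since $r^2|g'|\to\int d\eta_g=\infty$, we also get $\chi\to1$.

Finally, fix any $r_0$ and take $\lambda=1/\chi(r_0)\in(0,1)$. Then $F_\lambda(r_0)=0$ and $F'_\lambda(r_0)>0$, which means $\chi'(r_0)<0$. ∎

The limit $\chi\to1$ reproduces the pointlike relation for very heavy scalars. For scalars near the top mass the two quantities differ substantially, as the following values show.

The Mellin transform of (11) is a product of Beta integrals:

$$
\int_0^\infty r^{s-1}W\,dr=\frac{\pi^2}{\sin^2\pi s}\,\frac{s(s+1)\,\Gamma(2-s)^2}{2\,\Gamma(3-2s)},\qquad0<\mathrm{Re}\,s<1 .
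$$

Summing its residues gives, for $r<4$,

$$
W(r)=-\sum_{n\ge0}\frac{\partial}{\partial n}\left[\frac{n(n-1)\Gamma(n+2)^2}{2\Gamma(2n+3)}\,r^n\right]=\frac14-\frac r{12}-\frac{r^2}{20}\Big(\ln r+\frac4{15}\Big)-\dots
$$

At 125 GeV this yields $W_1=0.2214$ and $W'(r_1)=-0.0408$. With $g'(r_1)=-0.2533$ we find $\chi(r_1)=6.21$.

At the mass $2m_t$, Eq. (12) can be integrated in elementary terms, because $t+4=4/(1-p^2)$. The results are

$$
W(4)=\tfrac8{35}\ln2-\tfrac1{140},\qquad W'(4)=\tfrac{19}{1260}-\tfrac4{105}\ln2 .
$$

Also $g(4)=3-4\ln2$ and $g'(4)=\frac23-\ln2$, so $\chi(4)=2.338$.

**Theorem 4.** *In the THDM ($N=3$), for all $\zeta$ and all mixing angles,*

$$
\Delta\tilde d=\chi_{23}\,d_W+2K\,\omega_{23}\,a_1b_1, \tag{15}
$$

*where*

$$
\chi_{23}=\frac{g_2-g_3}{W_2-W_3},\qquad\omega_{23}=g_1-g_2-\chi_{23}(W_1-W_2),
$$

*and $\chi_{23}=\chi(r_2)$ if $m_2=m_3$. If $m_2,m_3\ge m_*\ge m_1$, then*

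$$
|\Delta\tilde d|\le\max\Big\{|d_W|+2K(g_1-W_1)|a_1b_1|,\;\;\chi_*|d_W|+2K\omega_*|a_1b_1|\Big\}. \tag{16}
$$

*Here $\chi_*$ and $\omega_*$ are the values of $\chi_{23}$ and $\omega_{23}$ at $m_2=m_3=m_*$. No smaller bound depending only on $|d_W|$, $|a_1b_1|$ and $m_*$ follows from (5) and (10).*

*Proof.* In the $(W,g)$ plane, let $\ell$ be the line through the points of $h_2$ and $h_3$, or the tangent if they coincide. It has slope $\chi_{23}$, and $\omega_{23}=g_1-\ell(W_1)$. Since $\sum a_ib_i=0$,

$$
\Delta\tilde d-\chi_{23}d_W=2K\sum_ia_ib_i\,[g_i-\ell(W_i)] .
$$

Only the term $i=1$ survives, which proves (15).

By Theorem 3, $1<\chi_{23}\le\chi_*$ and $\omega_{23}\ge0$. This proves (16) when $a_1b_1=0$. Otherwise put $W_0=W_1-|d_W|/(2K|a_1b_1|)$. Then

$$
|\Delta\tilde d|\le\chi_{23}|d_W|+2K\omega_{23}|a_1b_1|=2K|a_1b_1|\,[g_1-\ell(W_0)] .
$$

Let $\ell_\infty$ and $\ell_*$ be the tangents to the curve at infinite mass and at $m_*$. By convexity, the point $(W_2,g_2)$ lies on or above both, and the slope of $\ell$ lies between theirs. Hence $\ell\ge\ell_\infty$ for $W\ge W_2$, and $\ell\ge\ell_*$ for $W\le W_2$. It follows that $\ell(W_0)\ge\min\{\ell_\infty(W_0),\ell_*(W_0)\}$, which is (16).

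For optimality, note that Theorem 2 holds with $W$ in place of $g$. If $m_2\ne m_3$, then $d_W$ can take any prescribed value at fixed $a_1,b_1$, provided $\zeta$ is large enough. Give it the sign of $a_1b_1$. Letting both masses tend to infinity, or to $m_*$, approaches the two entries of (16). ∎

The optimality refers to the leading-order expressions, since the limiting configurations need large $\zeta$. For heavy scalars above the $t\bar t$ threshold, $m_*=2m_t$, the bound is

$$
|\Delta\tilde d|\le\max\Big\{|d_W|+1.62\times10^{-3}|a_1b_1|,\;\;2.34\,|d_W|+5.6\times10^{-4}|a_1b_1|\Big\}. \tag{17}
$$

For $m_*=m_1$ the second entry becomes $6.21\,|d_W|$.

A limit on $d_W$ therefore cannot be imposed directly on $\Delta\tilde d$. For $m_2=m_3=2m_t$, close to most of the benchmarks in Table II, the ratio is

$$
\frac{\Delta\tilde d}{d_W}=\frac{g_1-g(4)}{W_1-W(4)}=3.6 .
$$

For three distinct masses, $d_W$ can vanish while $\Delta\tilde d=2K\omega_{23}a_1b_1\ne0$.

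Theorem 4 is special to three neutral scalars. Suppose there are three distinct masses besides $m_1$. By Theorem 3 their points are not collinear, so there are numbers $c_i$ ($i\ge2$) with $\sum c_i=\sum c_iW_i=0$ and $\sum c_ig_i\ne0$. Take $a_1=1$, $b_1=0$, $a_i=\sqrt{|c_i|}$ and $b_i=\mathrm{sgn}(c_i)\sqrt{|c_i|}$. These obey (3) and give $d_W=a_1b_1=0$, while $\Delta\tilde d$ grows without bound when the $c_i$ are rescaled.

A bound involving $\zeta$ does hold for every $N$. By Theorem 3, the function $\chi(4)W-g$ increases for $r<4$ and decreases to zero for $r>4$. It equals $0.037$ at $r_1$ and $0.1263$ at $r=4$, so it lies in $[0,0.1264]$ for all $r\ge r_1$. Subtracting the midpoint of this interval and using (3) with the Cauchy–Schwarz inequality gives

$$
\left|\Delta\tilde d-\chi(4)\,d_W\right|\le3.93\times10^{-4}\,\zeta\sqrt{1+\zeta^2}. \tag{18}
$$

## V. CONCLUSIONS

We have found the exact one-loop range of the top CMDM and CEDM in the general THDM and in its extensions by doublets and singlets. It is the ellipse (6). For the masses and couplings of Ref. [8], every choice of mixing angles gives

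$$
0.5\times10^{-3}<\Delta\tilde\kappa<2.8\times10^{-3},\qquad|\Delta\tilde d|<6.6\times10^{-4}.
$$

By (9), a static CEDM at the level of the CMS limit [2] would require $\zeta>4.4$.

In the THDM the CEDM is fixed, through (15), by the masses, the Weinberg coefficient and the couplings of the observed Higgs boson. As an illustration, we rescale the limit of Ref. [3] from $|d_n|<2.9\times10^{-26}\,e\,$cm to $1.8\times10^{-26}\,e\,$cm [20], which gives $|d_W|<1.2\times10^{-3}$. We also take $|a_1b_1|\le1/2$, which holds for any phase if the coupling has SM strength; the phase itself is constrained in Ref. [21]. Equation (17) then gives

$$
|\Delta\tilde d|<3.1\times10^{-3}
$$

for every $\zeta$, all mixing angles and all $m_2,m_3\ge2m_t$. This is stronger than (9) for $\zeta\gtrsim1.3$. A much tighter neutron limit would lower it towards $8.1\times10^{-4}$, and further progress independent of $\zeta$ would need a better measurement of $a_1b_1$.

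The theorems concern the leading-order expressions (5) and (10), and they do not include two-loop corrections to the dipole moments [9,10]. The numerical limit on $d_W$ carries the hadronic uncertainties of Ref. [3] and assumes no cancellation against other sources of the neutron EDM. A direct comparison with $t\bar t$ data also requires the full production amplitude above threshold.
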